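\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title{Isoperimetric inequalities for the first Dirichlet eigenvalue and the heat kernel of magnetic Laplacians on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We prove that, on the sphere and on the hyperbolic plane, the geodesic disk minimizes the first Dirichlet eigenvalue of the Laplacian with constant magnetic field among domains of given area. This is a special case of a sharp rearrangement inequality for an arbitrary bounded magnetic field and an arbitrary bounded electric potential, which also holds in the plane. We determine the cases of equality, and we prove the corresponding sharp bound for the supremum of the heat kernel at every time. The results extend the planar inequalities of Erd\H{o}s and of Loss--Thaller, and have versions on surfaces with a curvature bound.

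\section{Introduction}

The Faber--Krahn inequality says that the disk has the smallest first Dirichlet eigenvalue among plane domains of given area. Its proof by symmetrization is very flexible. It works on the sphere and on the hyperbolic plane \cite{Ch}, on simply connected surfaces with curvature bounded above \cite{Ba2}, and on closed manifolds with positive Ricci curvature \cite{BM}. One can add an electric potential, which is then replaced by its symmetric increasing rearrangement. Symmetrization also applies to the heat equation \cite{Ba1}, and bounds the heat kernel by the value of the kernel of the model space at its center, see \cite{Ba2,Be}.

\smallskip

Much less is known in the presence of a magnetic field. The functions are complex valued, and replacing a function by its modulus discards the field altogether. Two sharp results stand out, both in $\mathbb R^2$. Erd\H{o}s \cite{E1} proved the Faber--Krahn inequality for a constant field; a quantitative version is due to Ghanta, Junge and Morin \cite{GJM}. Loss and Thaller \cite{LT} showed that, if the field is at least $\beta>0$ on the whole plane, then the modulus of the heat kernel is at most $\beta/(4\pi\sinh\beta t)$, its diagonal value for the constant field $\beta$. Their argument, which also gives Gaussian decay, rests on the Euclidean logarithmic Sobolev inequality and on the fact that the extremal functions are Gaussians. For general variable fields, a larger field need not give a larger ground state energy \cite{E2}. We know of no earlier version of the two results for the sphere or the hyperbolic plane, and of none in which a variable field is rearranged.

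\smallskip

In this paper we prove both inequalities on $\mathbb R^2$, $\mathbb S^2$ and $\mathbb H^2$, for all bounded fields and potentials. For a non-negative field the optimal configuration is a geodesic disk on which the field and the potential are rearranged {\it increasingly} with the distance to the center. If the field changes sign, the sharp bound is obtained by letting its negative part cancel the weakest portion of its positive part near the center.

\smallskip

We keep the basic idea of \cite{E1} (see also \cite{GJM}): Stokes' formula on the superlevel sets of $|u|$ converts part of the magnetic energy into flux. The completion of the square that we use appears, with a constant coefficient, in \cite{LT}. We let this coefficient be dictated by a radial solution of the model problem, and show that the choice is admissible whenever the model field and potential are non-decreasing. No explicit formula for the model is needed. For the heat kernel, a monotone quantity built from two model kernels takes the place of the logarithmic Sobolev inequality.

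\section{Notation and statement of results}

Let $\Omega$ be an open set in an oriented Riemannian surface, with area form $dv$ and area $|\Omega|$. Let $A\in L^2_{\rm loc}(\Omega)$ be a real one-form such that $dA=B\,dv$ in the sense of distributions on $\Omega$. Unless otherwise stated, the magnetic field $B$ and the electric potential $V$ are bounded real functions. We set $d^Au=du-iuA$ and denote by $H$ the Dirichlet operator associated with the form
$$
Q(u)=\int_\Omega |d^Au|^2+V|u|^2,\qquad u\in C_c^\infty(\Omega,\mathbb C).
$$
The bottom of its spectrum is $\lambda_1(\Omega,A,V)$, or $\lambda_1(\Omega,A)$ if $V=0$. The integral kernel of $e^{-tH}$ is $p_t(x,y)$. There is no restriction on the topology of $\Omega$, on its boundary, or on the circulations of $A$ around holes and punctures. In particular, Aharonov--Bohm fluxes are allowed.

By $M_\kappa$ we denote the simply connected complete surface of constant curvature $\kappa$. In polar coordinates around a point $o$ its metric is $dr^2+\theta(r)^2d\vartheta^2$, where $\theta(r)=r,\sin r,\sinh r$ for $\kappa=0,1,-1$. The geodesic disk with center $o$ and radius $r$ is $D_r$. The form $A_\beta=\frac{\beta}{2\pi}|D_r|\,d\vartheta$ has constant field $\beta$.

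Our first result is the magnetic Faber--Krahn inequality in constant curvature.

\begin{thm}\label{const}
Let $\Omega$ be a bounded open set in $\mathbb H^2$, or an open set in $\mathbb S^2$ with $|\Omega|<4\pi$. Let $A$ have constant field $\beta$, and let $D$ be a geodesic disk with $|D|=|\Omega|$. Then
$$
\lambda_1(\Omega,A)\ge\lambda_1(D,A_\beta).
$$
Equality holds if and only if, for some choice of the center, $\Omega$ is $D$ with a set of capacity zero removed and $A$ is gauge equivalent to $A_\beta$.
\end{thm}

We pass to variable fields. Since complex conjugation changes $A$ into $-A$, we may assume that $\int_\Omega B\ge0$. Let $B_*$ and $V_*$ be the non-decreasing functions on $(0,|\Omega|)$ which have the same distribution as $B$ and $V$, and put
\begin{equation}\label{Phi}
\Phi(m)=\max\Big\{0,\int_0^mB_*\Big\}.
\end{equation}
This is the least absolute value of the flux through a subset of area $m$. It is a convex and non-decreasing function of $m$. On the disk $D=D_R$ with $|D|=|\Omega|$ we define
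\begin{equation}\label{model}
A_\flat=\frac{\Phi(|D_r|)}{2\pi}\,d\vartheta,\qquad B_\flat=\Phi'(|D_r|),\qquad V_\flat=V_*(|D_r|).
\end{equation}
Then $dA_\flat=B_\flat\,dv$. If $B\ge0$, then $B_\flat$ is just the symmetric increasing rearrangement of $B$. We write $p_t^\flat$ for the heat kernel of $(D,A_\flat,V_\flat)$.

\begin{thm}\label{eig}
Let $\Omega\subset M_\kappa$ be a bounded open set with $\kappa|\Omega|<4\pi$. Then
\begin{equation}\label{FK}
\lambda_1(\Omega,A,V)\ge\lambda_1(D,A_\flat,V_\flat).
\end{equation}
Equality holds if and only if, for some choice of the center, $\Omega$ is $D$ with a set of capacity zero removed, $V=V_\flat$ a.e., and $A$ is gauge equivalent to $A_\flat$.
\end{thm}

The same configuration is extremal for the heat kernel.

\begin{thm}\label{heat}
Under the hypotheses of Theorem \ref{eig}, for every $t>0$ and almost all $x,y\in\Omega$,
\begin{equation}\label{HK}
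|p_t(x,y)|\le p^\flat_t(o,o).
\end{equation}
\end{thm}

The positive part in \eqref{Phi} causes no loss.

\begin{thm}\label{sharp}
Fix the area of $\Omega\subset M_\kappa$ and the distributions of $B$ and $V$. Then the bounds \eqref{FK} and \eqref{HK} are optimal. The infimum of $\lambda_1(\Omega,A,V)$ is attained if and only if $B$ does not change sign.
\end{thm}

The geometry enters only through the isoperimetric inequality, so the results extend to variable Gaussian curvature $K$. For brevity we state this for fields bounded below by a constant.

\begin{thm}\label{curv}
Let $B\ge\beta\ge0$ and $V=0$. Assume one of the following:
\begin{enumerate}[i)]
\item $\Omega$ is simply connected and of finite area, $K\le\kappa$ and $\kappa|\Omega|<4\pi$;
\item $\Omega$ has finite area and lies in a complete simply connected surface with $K\le\kappa\le0$;
\item $\Omega$ lies in a closed connected surface $M$ with $K\ge\kappa=1$, and $|\Omega|<|M|$.
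\end{enumerate}
Let $\alpha=1$ in the first two cases and $\alpha=|M|/4\pi$ in the third. Let $D\subset M_\kappa$ be the disk of area $|\Omega|/\alpha$, and let $p_t^\beta$ be the heat kernel of $(D,A_\beta)$. Then
$$
\lambda_1(\Omega,A)\ge\lambda_1(D,A_\beta),\qquad |p_t(x,y)|\le\alpha^{-1}p^\beta_t(o,o).
$$
\end{thm}

Finally, we obtain a comparison principle on the whole space.

\begin{cor}\label{comp}
Let $\Omega=\mathbb R^2$ or $\mathbb H^2$, and let all fields and electric potentials be locally bounded. Assume that $B\ge B_0\ge0$ and $V\ge V_0$, where $B_0,V_0$ are non-decreasing functions of $r$. Let $A_0=(\int_0^rB_0\theta)\,d\vartheta$, and let $p_t^0$ be the heat kernel of $(\Omega,A_0,V_0)$. Then
$$
\lambda_1(\Omega,A,V)\ge\lambda_1(\Omega,A_0,V_0),\qquad |p_t(x,y)|\le p^0_t(o,o).
$$
\end{cor}

For $\Omega=\mathbb R^2$, $B_0=\beta$ and $V=V_0=0$, this is the bound of \cite{LT} recalled above.

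\smallskip

Theorem \ref{heat} gives ${\rm Tr}\,e^{-tH}\le|\Omega|\,p^\flat_t(o,o)$, but our method does not compare the two traces.

\medskip
{\bf Open problem.} For a constant field, does the geodesic disk maximize ${\rm Tr}\,e^{-tH}$ among domains of given area, for all $t$ and all field strengths?
\medskip

Section \ref{general} contains a general comparison theorem for surfaces which satisfy an isoperimetric inequality (Theorem \ref{main}). The statements above are derived from it in Section \ref{appl}. Appendix \ref{setting} collects the functional setting. In Appendix \ref{radial} we prove the monotonicity properties of the radial model on which the argument depends, and compute an example.

\section{Isoperimetric inequalities for magnetic Schr\"odinger operators}\label{general}

In this section $\Omega$ has finite area. We fix $\kappa\in\mathbb R$ and $\alpha>0$ with $\kappa|\Omega|<4\pi\alpha$, and set
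$$
m(r)=\alpha|D_r|,\qquad dm=m'(r)\,dr=2\pi\alpha\,\theta(r)\,dr.
$$
The model disk $D=D_R\subset M_\kappa$ is defined by $m(R)=|\Omega|$. We allow $B_\flat\ge0$ and $V_\flat$ to be any bounded non-decreasing functions on $(0,R)$, and put
$$
a(r)=\frac1{m'(r)}\int_0^rB_\flat\,dm,\qquad A_\flat=a\,\theta\,d\vartheta .
$$

{\bf Assumptions.}
\begin{enumerate}
\item Every smooth open set $E\Subset\Omega$ satisfies $|\partial E|^2\ge4\pi\alpha|E|-\kappa|E|^2$.
\item If $E\subset\Omega$ is measurable, $|E|=m(r)$ and $a(r)>0$, then $\int_EB\ge\int_0^rB_\flat\,dm$.
\item If $E\subset\Omega$ is measurable and $|E|=m(r)$, then $\int_EV\ge\int_0^rV_\flat\,dm$.
\end{enumerate}

\begin{thm}\label{main}
Under Assumptions 1--3, we have $\lambda_1(\Omega,A,V)\ge\lambda_1(D,A_\flat,V_\flat)$ and
$$
\|e^{-tH}\|_{L^1\to L^\infty}\le\alpha^{-1}p_t^\flat(o,o)\qquad\text{for all }t>0.
$$
\end{thm}

\subsection{Rearrangement of the magnetic energy}

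Let $u$ belong to the form domain $H^1_{0,A}(\Omega)$. We set $f=|u|\in H^1_0(\Omega)$ and define a real one-form $j$ by
$$
\frac{\bar u}{|u|}\,d^Au=df+ij\quad\text{on }\{u\ne0\},\qquad j=0\quad\text{on }\{u=0\}.
$$
Let $*$ be the Hodge star and let $J=\langle*df,j\rangle$. In a positive orthonormal frame $(e_1,e_2)$ we have, almost everywhere,
$$
|d^Au|^2=|df|^2+|j|^2,\qquad J=\im\big(\overline{d^Au(e_1)}\,d^Au(e_2)\big).
$$
Hence, for any real number $c$,
\begin{equation}\label{square}
|d^Au|^2=(1-c^2)|df|^2+2cJ+|j-c*df|^2 .
\end{equation}

\begin{lemma}\label{flux}
For every bounded Borel function $c$ on $[0,\infty)$,
\begin{equation}\label{stokes}
\int_\Omega c(f)\,J=\int_0^\infty s\,c(s)\Big(\int_{\{f>s\}}B\Big)ds.
\end{equation}
\end{lemma}

\begin{proof}
Let $C(s)=\int_0^s\sigma c(\sigma)\,d\sigma$. By Fubini's theorem the right-hand side is $\int_\Omega C(f)B$.

Suppose first that $u\in C_c^\infty(\Omega)$, and that $c$ is continuous and vanishes near $0$. On $\{u\ne0\}$ we have $j/f=\im(du/u)-A$, so that $d(j/f)=-B\,dv$. The function $C(f)$ is $C^1$ with compact support in this set. Therefore
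$$
\int_\Omega C(f)B=\int_\Omega d\big(C(f)\big)\wedge\frac jf=\int_\Omega c(f)\,df\wedge j=\int_\Omega c(f)J.
$$
Dominated convergence removes the condition that $c$ vanishes near $0$. If $u_n\to u$ in $H^1_{0,A}(\Omega)$, then $J_n\to J$ and $f_n^2\to f^2$ in $L^1$, and $f_n\to f$ a.e.\ along a subsequence. Thus \eqref{stokes} holds for every $u$ and every bounded continuous $c$. For fixed $u$, the class of functions $c$ satisfying \eqref{stokes} is closed under bounded pointwise limits, so it contains all bounded Borel functions.
\end{proof}

Define $\rho(s)\in[0,R]$ by $m(\rho(s))=|\{f>s\}|$. The {\it rearrangement} of $f$ is the non-increasing function $g$ on $(0,R]$ with $\{g>s\}=(0,\rho(s))$. It is locally absolutely continuous and $g(R)=0$ (Appendix \ref{setting}).

Let $\chi:[0,R]\to[0,1]$ be a Borel function which vanishes at $0$, at $R$, and wherever $a=0$. We set
$$
c(s)=\chi(\rho(s)),\qquad \mathcal E_\chi=(1-\chi^2)g'^2-2\chi a\,gg'+V_\flat g^2 .
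$$
If $g'(r)<0$, then $\rho(g(r))=r$, and so $c(g(r))=\chi(r)$.

\begin{lemma}\label{rearr}
Let $\eta\ge0$ be Lipschitz and non-decreasing on $[0,\infty)$, and constant for large $s$. Then
\begin{multline}\label{key}
\int_\Omega\eta'(f)f|df|^2+\eta(f)\big(|d^Au|^2+Vf^2\big)\\
\ge\int_0^R\big(\eta'(g)g\,g'^2+\eta(g)\mathcal E_\chi\big)dm+\int_\Omega\eta(f)\,|j-c(f)*df|^2 .
\end{multline}
\end{lemma}

\begin{proof}
We insert \eqref{square}, with $c=c(f)$, and estimate three terms. The P\'olya--Szeg\H{o} inequality \eqref{PS} with the weight $\omega(s)=s\eta'(s)+\eta(s)(1-c(s)^2)\ge0$ gives
\begin{equation}\label{t1}
\int_\Omega\omega(f)|df|^2\ge\int_0^R\big(\eta'(g)g+\eta(g)(1-\chi^2)\big)g'^2\,dm .
\end{equation}
Next we apply Lemma \ref{flux} to $\eta c$. If $c(s)>0$, then $a(\rho(s))>0$ and Assumption 2 applies to $\{f>s\}$. Substituting $s=g(r)$, we find
\begin{equation}\label{t2}
\int_\Omega\eta(f)c(f)J\ge\int_0^\infty s\,\eta(s)c(s)\,(am')(\rho(s))\,ds=-\int_0^R\eta(g)\chi a\,gg'\,dm .
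\end{equation}
Finally $s^2\eta(s)$ is non-decreasing, so Assumption 3 gives
\begin{equation}\label{t3}
\int_\Omega\eta(f)Vf^2=\int_0^\infty(s^2\eta)'\Big(\int_{\{f>s\}}V\Big)ds\ge\int_0^R\eta(g)V_\flat g^2\,dm .
\end{equation}
Adding \eqref{t1}, twice \eqref{t2}, and \eqref{t3} proves the claim.
\end{proof}

\subsection{The first eigenvalue}

On radial functions the magnetic operator of the model acts as
$$
L\psi=-\frac1\theta(\theta\psi')'+(a^2+V_\flat)\psi,\qquad\psi(R)=0 .
$$
Let $\lambda_0$ be the first eigenvalue of $L$ and $\varphi>0$ an associated eigenfunction. Let $k_t(r)$ be the heat kernel of $L$ with pole $o$, with respect to the measure $dm$. Thus $k_t(0)=\alpha^{-1}p^\flat_t(o,o)$.

Let $\psi$ be either $\varphi$ or one of the functions $k_t$, and put $q=-\psi'/\psi$. The essential fact, proved in Lemmas \ref{ground} and \ref{kernel}, is that $q\ge a$ on $(0,R)$. We can therefore choose
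\begin{equation}\label{chi}
\chi=a/q\quad\text{where $a>0$ in }(0,R),\qquad\chi=0\quad\text{elsewhere}.
\end{equation}
Since $\chi q=a$, expanding the square gives
$$
\mathcal E_\chi=(1-\chi^2)(g'+qg)^2-q\,(g^2)'+(a^2-q^2+V_\flat)g^2 .
$$
Moreover $\theta^{-1}(\theta q)'+a^2-q^2+V_\flat=L\psi/\psi$. An integration by parts now yields the Picone type identity
\begin{equation}\label{picone}
\int_0^r\mathcal E_\chi\,dm=\int_0^r(1-\chi^2)(g'+qg)^2dm+\int_0^r\frac{L\psi}{\psi}\,g^2\,dm-(m'qg^2)(r).
\end{equation}
There is no contribution from $r=0$, where $m'q=O(r)$ and $g^2=O(|\log r|)$. The last term tends to zero as $r\to R$, because $q=O((R-r)^{-1})$ and $g(r)^2\le(R-r)\int_r^Rg'^2$.

\begin{proof}[Proof of Theorem \ref{main}: the eigenvalue]
Take $\psi=\varphi$, $\eta=1$ in \eqref{key}, and $r\to R$ in \eqref{picone}. Since $\int_0^Rg^2dm=\int_\Omega|u|^2$, we obtain
\begin{equation}\label{deficit}
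Q(u)-\lambda_0\int_\Omega|u|^2\ge\int_0^R(1-\chi^2)(g'+qg)^2dm+\int_\Omega|j-c(f)*df|^2\ge0 .
\end{equation}
Hence $\lambda_1(\Omega,A,V)\ge\lambda_0$. The same argument applies to the model itself, with $\alpha=1$, and there $\varphi$ is a test function. So $\lambda_0=\lambda_1(D,A_\flat,V_\flat)$.
\end{proof}

\subsection{The heat kernel}

Let $u_0\in L^2(\Omega)$ and $u_\tau=e^{-\tau H}u_0$. Let $g_\tau$ be the rearrangement of $|u_\tau|$, and set
\begin{equation}\label{U}
U(r,\tau)=\int_0^rg_\tau^2\,dm=\max\Big\{\int_\Omega e\,|u_\tau|^2:\ 0\le e\le1,\ \int_\Omega e=m(r)\Big\}.
\end{equation}
The map $\tau\mapsto|u_\tau|^2\in L^1(\Omega)$ is $C^1$ for $\tau>0$. Hence $U$ is locally Lipschitz in $\tau>0$, uniformly in $r$.

\begin{lemma}\label{level}
Fix $\tau>0$ and write $g=g_\tau$. Let $k=k_\sigma$ and $\dot k=\partial_\sigma k_\sigma$ for some $\sigma>0$. At every $r\in(0,R)$ where $g'(r)$ and $\partial_\tau U(r,\tau)$ exist,
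\begin{equation}\label{Ur}
\partial_\tau U(r,\tau)\le m'k^2\Big(\frac{g^2}{k^2}\Big)'(r)+2\int_0^r\frac{\dot k}{k}\,g^2\,dm .
\end{equation}
For $r=R$ the same inequality holds without the first term on the right.
\end{lemma}

\begin{proof}
Write $u=u_\tau$ and $P=\re(\bar u\,Hu)$, and choose $\chi$ by \eqref{chi} with $\psi=k$. The left-hand side of \eqref{key} equals $\re\langle Hu,\eta(f)u\rangle=\int_\Omega\eta(f)P$.

Let $e$ be a maximizer in \eqref{U} at the time $\tau$. Then $U(r,\tau')\ge\int e|u_{\tau'}|^2$ for all $\tau'$, with equality at $\tau'=\tau$. Therefore $\partial_\tau U=-2\int eP$. We claim that some maximizer satisfies
\begin{equation}\label{claim}
\int_\Omega eP\ge-(m'gg')(r)+\int_0^r\mathcal E_\chi\,dm .
\end{equation}
Put $s=g(r)$.

Suppose that $g'(r)<0$. For $r'<r$ let $\eta$ be $0$ on $[0,s]$, $1$ on $[g(r'),\infty)$, and linear in between. By the Cauchy--Schwarz inequality,
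$$
\int_0^R\eta'(g)g\,g'^2\,dm\ge s\,\Big(\min_{[r',r]}m'\Big)\,\frac{g(r')-s}{r-r'} .
$$
Letting $r'\to r$ in \eqref{key} gives \eqref{claim} for the maximizer $e=\mathbf 1_{\{f>s\}}$.

Suppose that $g'(r)=0$. Define $r_1\le r\le r_2$ by $m(r_1)=|\{f>s\}|$ and $m(r_2)=|\{f\ge s\}|$. Drop the non-negative term containing $\eta'$ on the right of \eqref{key}, and let $\eta$ tend to $\mathbf 1_{(s,\infty)}$ or to $\mathbf 1_{[s,\infty)}$. This gives
$$
\int_{\{f>s\}}P\ge\int_0^{r_1}\mathcal E_\chi\,dm,\qquad\int_{\{f\ge s\}}P\ge\int_0^{r_2}\mathcal E_\chi\,dm .
$$
On $(r_1,r_2)$ the function $\mathcal E_\chi=s^2V_\flat$ is non-decreasing, so its primitive is convex in the variable $m$. Thus \eqref{claim} holds for the convex combination $e$ of $\mathbf 1_{\{f>s\}}$ and $\mathbf 1_{\{f\ge s\}}$ with integral $m(r)$, which is a maximizer.

Now \eqref{Ur} follows from \eqref{claim} and \eqref{picone}, because $Lk=-\dot k$ and $2gg'+2qg^2=k^2(g^2/k^2)'$. For $r=R$ we use $\partial_\tau U=-2Q(u)$ and $\eta=1$.
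\end{proof}

The quantity $\mathcal J$ below is a rearranged version of the quadratic relative entropy of \cite{MMP}.

\begin{proof}[Proof of Theorem \ref{main}: the heat kernel]
Fix $T>t>0$. For $0\le\tau\le t$ set
$$
z=k_{T-\tau},\qquad k=k_{T+\tau},\qquad w=\frac zk,\qquad\mathcal J(\tau)=\int_0^Rg_\tau^2\,w\,dm .
$$
Write $\dot z=-Lz$ and $\dot k=-Lk$, so that $\partial_\tau w=-(k\dot z+z\dot k)/k^2$. By Lemma \ref{kernel}, $w$ is non-increasing in $r$. The function
$$
N=-m'k^2w'=m'(zk'-kz')
$$
vanishes at $0$ and at $R$, and $N'=m'(z\dot k-k\dot z)$. Thus $N=O(r^2)$ near $0$ and $N=O((R-r)^3)$ near $R$. In particular $w'$ is bounded.

We have $\mathcal J=\int_0^RU\,(-w')\,dr+w(R)U(R,\tau)$. The function $\mathcal J$ is continuous on $[0,t]$ and locally Lipschitz on $(0,t]$. For almost every $\tau$, the derivative $\partial_\tau U$ exists for almost every $r$, and dominated convergence gives
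$$
\mathcal J'=\int_0^R(-w')\,\partial_\tau U\,dr+w(R)\,\partial_\tau U(R,\tau)+\int_0^Rg_\tau^2\,\partial_\tau w\,dm .
$$
Since $-w'\ge0$ and $w(R)\ge0$, we can insert the bounds of Lemma \ref{level}. With $h=g_\tau^2/k^2$, Fubini's theorem gives
\begin{align*}
\mathcal J'&\le\int_0^RNh'\,dr+2\int_0^Rh\,z\dot k\,dm-\int_0^Rh\,(k\dot z+z\dot k)\,dm\\
&=\int_0^R(Nh'+N'h)\,dr=0 .
\end{align*}
In the last step we used that $h=O(|\log r|)$ near $0$ and $h=O((R-r)^{-1})$ near $R$. At $\tau=0$ we have $w=1$. Hence
$$
\int_0^Rg_t^2\,\frac{k_{T-t}}{k_{T+t}}\,dm\le\|u_0\|_2^2 .
$$
Both $g_t$ and $k_{T+t}$ are non-increasing. So, for every $r\in(0,R)$,
$$
g_t(r)^2\int_0^rk_{T-t}\,dm\le k_{T+t}(0)\,\|u_0\|_2^2 .
$$
As $T\to t$ the integral tends to $1$. Letting then $r\to0$, we get $\|e^{-tH}\|^2_{L^2\to L^\infty}\le k_{2t}(0)$. By duality and the semigroup property, $\|e^{-2tH}\|_{L^1\to L^\infty}\le k_{2t}(0)$.
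\end{proof}

\section{Application to domains of surfaces}\label{appl}

\subsection{Domains of $\mathbb R^2$, $\mathbb S^2$ and $\mathbb H^2$}

\begin{proof}[Proof of Theorems \ref{const}, \ref{eig} and \ref{heat}]
On $M_\kappa$, Assumption 1 with $\alpha=1$ is the isoperimetric inequality. The functions \eqref{model} satisfy Assumptions 2 and 3, since $\int_EB\ge\int_0^{|E|}B_*$ and likewise for $V$. Thus Theorem \ref{main} gives \eqref{FK} and \eqref{HK}. Theorem \ref{const} is the case $B=\beta$, $V=0$ of Theorem \ref{eig}.

It remains to discuss equality in \eqref{FK}. The stated conditions are sufficient, by gauge invariance and because removing a set of capacity zero does not change $H^1_0$.

Conversely, assume equality and let $u$ be a first eigenfunction. Then both integrals on the right of \eqref{deficit} vanish, and \eqref{t1} and \eqref{t3} are equalities for $\eta=1$. By Lemma \ref{ground} we have $\chi<1$, so $g'+qg=0$. After normalization, $g=\varphi$. Recall that $\varphi'<0$ on $(0,R]$.

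We show that $f$, extended by zero to $M_\kappa$, is radial. The argument is the usual one for equality in the P\'olya--Szeg\H{o} inequality \cite{BZ}. Let $\mu(s)=|\{f>s\}|$ and let $\ell(s)$ be the perimeter of $\{f>s\}$. For almost every $s\in(0,\varphi(0))$,
$$
-\mu'(s)\int_{\{f=s\}}|df|\ge\int_{\{f=s\}}|df|^{-1}\int_{\{f=s\}}|df|\ge\ell(s)^2\ge|\partial D_{\rho(s)}|^2 .
$$
The weight $1-c^2$ in \eqref{t1} is positive. By the coarea formula, equality in \eqref{t1} therefore forces equality throughout this chain for almost every $s$. It follows that $|df|=|\varphi'(\rho(f))|$ almost everywhere on $\{df\neq0\}$.

Since $\rho=\varphi^{-1}$, the functions $\max\{\rho(f),\varepsilon\}$ have gradient of length at most $1$. Hence $\rho(f)$ has a $1$-Lipschitz representative. Its infimum is $0$, and is attained at some point $o$ because $\Omega$ is bounded. For $r\le R$ the open set $\{\rho(f)<r\}$ contains the disk $D_r$ centered at $o$ and has the same area. Therefore $f=\varphi(r)$ on $D$. As $f\in H^1_0(\Omega)$, the set $D\setminus\Omega$ has capacity zero. As $\Omega$ is open and $|\Omega|=|D|$, we also have $\Omega\subset D$.

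The vanishing of the last integral in \eqref{deficit} now reads
$$
j=\chi\varphi'\theta\,d\vartheta=-\varphi A_\flat .
$$
The function $\gamma=u/\varphi$ has modulus one, belongs to $H^1_{\rm loc}(\Omega)$, and satisfies $j=\varphi(\im(\bar\gamma\,d\gamma)-A)$. Thus $A=A_\flat+\im(\bar\gamma\,d\gamma)$, which is the gauge equivalence.

Finally, equality in \eqref{t3} says that each $D_r$ minimizes $\int_EV$ among sets of its area. Hence the essential supremum of $V$ on $D_r$ is at most its essential infimum on $D\setminus D_r$, for all $r$. This gives $V=V_\flat$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{comp}]
On each disk $D_R$, Assumptions 1--3 hold with $\alpha=1$, $B_\flat=B_0$ and $V_\flat=V_0$. Apply Theorem \ref{main} and let $R\to\infty$. The first eigenvalues converge to the bottoms of the spectra. The Dirichlet semigroups converge strongly to $e^{-tH}$, since the form domains increase and have dense union. By domain monotonicity for the non-magnetic operator $L$, their $L^1\to L^\infty$ norms are all at most $p_t^0(o,o)$. This bound passes to the limit.
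\end{proof}

\subsection{Fields which change sign}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $B\ge0$, then $B_\flat$ has the same distribution as $B$, and the model is itself a competitor. If $B$ changes sign, equality in \eqref{FK} is impossible, since it would give $B=B_\flat\ge0$.

In the latter case let $m_0>0$ be the largest zero of $\Phi$, so that $\int_0^{m_0}B_*=0$. Define
$$
b_n(m)=B_*(nm\bmod m_0)\quad\text{for }m<m_0,\qquad b_n(m)=B_*(m)\quad\text{for }m>m_0 .
$$
Then $b_n$ has the same distribution as $B$. Its primitive $\Phi_n$ equals $\Phi$ for $m\ge m_0$, and $|\Phi_n(m)|\le\|B\|_\infty\min\{m,m_0/n\}$ for $m\le m_0$. Hence the potentials $A_n=\frac1{2\pi}\Phi_n(|D_r|)\,d\vartheta$ converge uniformly to $A_\flat$, and $\lambda_1(D,A_n,V_\flat)\to\lambda_1(D,A_\flat,V_\flat)$. The heat kernels at $(o,o)$ converge too, because they are those of Schr\"odinger operators with the uniformly convergent potentials $|A_n|^2+V_\flat$.
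\end{proof}

\subsection{Surfaces with a curvature bound}

\begin{proof}[Proof of Theorem \ref{curv}]
We apply Theorem \ref{main} with $B_\flat=\beta$ and $V_\flat=0$. Only Assumption 1 has to be checked. In case iii) it is the L\'evy--Gromov inequality, see \cite{BM}.

In cases i) and ii), let $I(x)=\sqrt{x(4\pi-\kappa x)}$. Bol's inequality \cite{Ba2} states that $|\partial E|\ge I(|E|)$ for a smooth topological disk $E$ with $K\le\kappa$. The function $I$ is concave and $I(0)=0$, so it is subadditive, and we may assume that $E$ is connected. Then $E$ is obtained from a topological disk $\hat E$ by removing disks $E_1,\dots,E_n$, and
$$
|\partial E|\ge I(|\hat E|)+\sum_iI(|E_i|).
$$
If $\kappa\le0$, this is at least $I(|E|)$ because $I$ is increasing. If $\kappa>0$, then $\hat E\subset\Omega$, and the same conclusion follows from subadditivity and the symmetry $I(x)=I(4\pi/\kappa-x)$.
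\end{proof}

\appendix

\section{Setting}\label{setting}

\subsection{Form domain and gauge invariance}

The space $H^1_{0,A}(\Omega)$ is the completion of $C_c^\infty(\Omega,\mathbb C)$ for the norm $(\|d^Au\|_2^2+\|u\|_2^2)^{1/2}$. Its elements belong to $W^{1,1}_{\rm loc}(\Omega)$. By the diamagnetic inequality \cite{LL}, $|u|\in H^1_0(\Omega)$.

If $\eta$ is as in Lemma \ref{rearr}, then $d^A(\eta(f)u)=\eta(f)\,d^Au+\eta'(f)u\,df$. Since $\eta(s)$ and $s\eta'(s)$ are bounded, approximation and weak compactness show that $\eta(f)u\in H^1_{0,A}(\Omega)$.

If $\Omega\subset M_\kappa$ is bounded, a bounded sequence in $H^1_{0,A}(\Omega)$ is bounded in $L^4(\Omega)$, and hence in $W^{1,4/3}_{\rm loc}(\Omega)$. It therefore has a subsequence converging in $L^2(\Omega)$. In particular, $\lambda_1(\Omega,A,V)$ is an eigenvalue.

We call $A$ and $A'$ {\it gauge equivalent} if $A=A'+\im(\bar\gamma\,d\gamma)$ for some $\gamma\in H^1_{\rm loc}(\Omega)$ with $|\gamma|=1$. Then $dA=dA'$ and $d^A(\gamma u)=\gamma\,d^{A'}u$, so the two operators are unitarily equivalent.

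\subsection{Symmetrization}

We use the P\'olya--Szeg\H{o} inequality in its standard form, see \cite{Ba2,BM,Ch}. If Assumption 1 holds and $0\le f\in H^1_0(\Omega)$, then the rearrangement $g$, viewed as a radial function, belongs to $H^1_0(D)$, and $\int_\Omega|df|^2\ge\int_0^Rg'^2dm$.

Let $\omega\ge0$ be a bounded Borel function and let $\Psi(s)=\int_0^s\sqrt\omega$. The rearrangement of $\Psi(f)$ is $\Psi(g)$. The chain rule then gives
\begin{equation}\label{PS}
\int_\Omega\omega(f)|df|^2\ge\int_0^R\omega(g)\,g'^2\,dm .
\end{equation}

\section{The radial problem on geodesic disks}\label{radial}

The operator $L$ is the radial part of a Dirichlet Schr\"odinger operator on $D$ with the bounded potential $a^2+V_\flat$. By elliptic regularity $\varphi\in C^1(\overline D)$, and $t\mapsto k_t$ is smooth from $(0,\infty)$ to $C^1(\overline D)$. Uniqueness for the Cauchy problem gives $\varphi'(R)<0$. The ratio of $k_t$ to the corresponding kernel without potential lies between $e^{-Ct}$ and $e^{Ct}$. Hence $k_t>0$ on $[0,R)$, $k_t'(R)<0$, and $k_t\,dm$ tends to the unit mass at $0$ as $t\to0$. In particular, the quotients $\partial_tk_t/k_t$ and $k_\sigma/k_t$ are continuous on $[0,R]$.

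Let $\xi(r)=\exp(-\int_0^ra)$. Since $(\theta a)'=\theta B_\flat$, we have $L\xi=(B_\flat+V_\flat)\xi$ as a differential equation. More generally,
\begin{equation}\label{conj}
\xi^{-1}L(\xi v)=-\frac{(\theta\xi^2v')'}{\theta\xi^2}+(B_\flat+V_\flat)v .
\end{equation}
For $\psi>0$, the condition $-\psi'/\psi\ge a$ means that $\psi/\xi$ is non-increasing.

\subsection{The first eigenfunction}

\begin{lemma}\label{ground}
We have $-\varphi'>a\varphi$ on $(0,R]$.
\end{lemma}

\begin{proof}
Let $W=\theta\xi\,(-\varphi'-a\varphi)$. Then $W(0)=0$, $W(R)>0$ and, by \eqref{conj},
$$
W'=\theta\xi\varphi\,(\lambda_0-B_\flat-V_\flat).
$$
The last factor is non-increasing. If it is positive at $r$, then it is positive on $(0,r)$ and $W(r)>0$. Otherwise it is non-positive on $(r,R)$, and $W(r)\ge W(R)>0$.
\end{proof}

\subsection{The heat kernel with pole at the center}

The second assertion of the next lemma is an instance of the total positivity of one-dimensional diffusions \cite{KM}. We give a direct proof of both.

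\begin{lemma}\label{kernel}
For all $t>\sigma>0$ we have $-k_t'\ge a\,k_t$, and $k_\sigma/k_t$ is non-increasing in $r$.
\end{lemma}

\begin{proof}
We start with an observation. Let $v\ge0$ and $N$ satisfy
$$
N=c_1v',\qquad N'=c_2\,(bv-v_0)\quad\text{on }(0,R),\qquad N(0)=0,\quad N(R)\le0,
$$
where $c_1,c_2>0$, the function $b>0$ is non-decreasing, and $v_0$ is non-increasing. Then $v'\le0$. Indeed, on a component of $\{N>0\}$ the function $bv-v_0$ is increasing, so $N'$ can only change sign from negative to positive. Since $N$ vanishes at both ends of the component, $N\le0$ on it, a contradiction.

Take $\Lambda>\|V_\flat\|_\infty$ and let $G=(L+\Lambda)^{-1}$, which preserves positivity. All functions below are radial and bounded.

Let $\zeta\ge0$, with $v_0=\zeta/\xi$ non-increasing. By \eqref{conj}, the observation applies to $v=G\zeta/\xi$, with $c_1=c_2=\theta\xi^2$ and $b=B_\flat+V_\flat+\Lambda$. Hence $G\zeta/\xi$ is non-increasing.

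Let $\zeta_1\ge0$ and $\zeta_2>0$, with $v_0=\zeta_1/\zeta_2$ non-increasing. Put $\psi_i=G\zeta_i$ and $v=\psi_1/\psi_2$. The function $N=\theta\psi_2^2v'=\theta(\psi_1'\psi_2-\psi_1\psi_2')$ vanishes at $0$ and at $R$, and $N'=\theta\psi_2\zeta_2\,(v-v_0)$. Hence $G\zeta_1/G\zeta_2$ is non-increasing.

Since $e^{-tL}$ is the strong limit of $(1+tL/n)^{-n}$, both properties are preserved by the semigroup. Apply the first one to $\zeta=\xi\mathbf 1_{(0,\varepsilon)}/m(\varepsilon)$ at the time $t$. Apply the second one to $\zeta_2=k_{t-\sigma}$ and $\zeta_1=\zeta_2\mathbf 1_{(0,\varepsilon)}/m(\varepsilon)$ at the time $\sigma$. Letting $\varepsilon\to0$, we find that $k_t/\xi$ and $k_\sigma/k_t$ are non-increasing.
\end{proof}

\subsection{An explicit case}

Let $\alpha=1$, $B_\flat=\beta\ge0$ and $V_\flat=0$, with $\beta+\kappa>0$. In the variable $m=|D_r|$, the operator \eqref{conj} is
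$$
v\longmapsto-\big(m(4\pi-\kappa m)v_m\big)_m+2\beta m\,v_m+\beta v .
$$
The function $v=1-\frac{(\beta+\kappa)m}{2\pi}$ is an eigenfunction with eigenvalue $3\beta+2\kappa$. It is positive for $m<2\pi/(\beta+\kappa)$ and vanishes at that value. Theorem \ref{main} and domain monotonicity therefore give the following sharp bound: if $\Omega\subset M_\kappa$ is open, $B\ge\beta$ and $(\beta+\kappa)|\Omega|\le2\pi$, then
$$
\lambda_1(\Omega,A)\ge3\beta+2\kappa .
$$

\begin{thebibliography}{99}

\bibitem{Ba1} C. Bandle, On symmetrizations in parabolic equations, {\it J. Analyse Math.} 30 (1976), 98--112.

\bibitem{Ba2} C. Bandle, {\it Isoperimetric Inequalities and Applications}, Pitman, 1980.

\bibitem{Be} P. B\'erard, {\it Spectral Geometry: Direct and Inverse Problems}, Lecture Notes in Math. 1207, Springer, 1986.

\bibitem{BM} P. B\'erard and D. Meyer, In\'egalit\'es isop\'erim\'etriques et applications, {\it Ann. Sci. \'Ecole Norm. Sup.} 15 (1982), 513--541.

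\bibitem{BZ} J. E. Brothers and W. P. Ziemer, Minimal rearrangements of Sobolev functions, {\it J. Reine Angew. Math.} 384 (1988), 153--179.

\bibitem{Ch} I. Chavel, {\it Eigenvalues in Riemannian Geometry}, Academic Press, 1984.

\bibitem{E1} L. Erd\H{o}s, Rayleigh-type isoperimetric inequality with a homogeneous magnetic field, {\it Calc. Var. Partial Differential Equations} 4 (1996), 283--292.

\bibitem{E2} L. Erd\H{o}s, Dia- and paramagnetism for nonhomogeneous magnetic fields, {\it J. Math. Phys.} 38 (1997), 1289--1317.

\bibitem{GJM} R. Ghanta, L. Junge and L. Morin, Quantitative magnetic isoperimetric inequality, {\it J. Spectr. Theory} 14 (2024).

\bibitem{KM} S. Karlin and J. McGregor, Coincidence probabilities, {\it Pacific J. Math.} 9 (1959), 1141--1164.

\bibitem{LL} E. H. Lieb and M. Loss, {\it Analysis}, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{LT} M. Loss and B. Thaller, Optimal heat kernel estimates for Schr\"odinger operators with magnetic fields in two dimensions, {\it Comm. Math. Phys.} 186 (1997), 95--107.

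\bibitem{MMP} P. Michel, S. Mischler and B. Perthame, General relative entropy inequality: an illustration on growth models, {\it J. Math. Pures Appl.} 84 (2005), 1235--1260.

\end{thebibliography}
\end{document}
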